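\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Curv}{Curv}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calt}{c^{\mathrm{Alt}}}

\begin{document}

\title{Symplectic embeddings of arbitrary domains into disk prequantization bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which simply connected four-dimensional domains, of any shape, embed symplectically into disk prequantization bundles over surfaces of large genus. The only obstructions are the cylindrical capacity and the volume. We prove the analogous statement in every dimension for the product of a surface with a Liouville domain. If the fiber is allowed to be large, then genus two suffices: every domain in $\R^{2n}$ with connected boundary fills as much as one wishes of the product of a genus two surface with a cube. An inequality for the elementary ECH capacities shows that in dimension four the hypotheses on the genus cannot be removed.
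\end{abstract}

\section{Introduction and Main results}

The symplectic embedding problem asks when one symplectic manifold fits into another one of the same dimension. In dimension four, the ECH capacities of M. Hutchings \cite{H1} give the full answer for a concave toric source and a convex toric target, by the work of D. McDuff \cite{M2} and D. Cristofaro-Gardiner \cite{CG}. They are no longer sharp when the source is a polydisk \cite{H2}.

Several targets that are not toric have also been studied. These include ruled surfaces \cite{Bi}, tori \cite{LMS,EV} and disk cotangent bundles \cite{FR,FRV}. For disk prequantization bundles, G. Chen \cite{C1} bounded the sizes of embedded balls by the area of the fiber. He also computed values of the ECH spectrum over the sphere and the torus, and continued these computations in \cite{C2}. In all of these works the source has a special shape, usually a union of balls or ellipsoids. O. Edtmair \cite{E2} recently removed all restrictions on the \emph{target}: a thin enough ellipsoid fully fills any compact connected symplectic four-manifold with smooth boundary. General \emph{sources} are much less understood, and the flexibility known for balls can fail for them \cite{CMM}.

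In this paper we solve the embedding problem for sources of arbitrary shape when the target is a disk prequantization bundle of large genus. We also prove versions of this result in all dimensions.

By a \textbf{domain} we mean a compact symplectic manifold $(X,\omega)$ of dimension $2n\ge4$, possibly disconnected, each of whose components has nonempty connected boundary. Finite disjoint unions of star-shaped domains are examples. We assume nothing about the dynamics on $\partial X$, which need not be of contact type. We write $\vol(X)=\int_X\omega^n/n!$. We say that $X$ \textbf{embeds} into $M$ if there is a symplectic embedding of $X$ into the interior of $M$. Let $D(a)$ be the closed disk of area $a$, let $Z(a)=\R^2\times D(a)$, and let $\Sigma_g(A)$ be the closed surface of genus $g$ and area $A$.

Let $\pi:E_g\to\Sigma_g$ be a Hermitian line bundle of degree $e<0$, with radius function $\rho$. Let $\omega_\Sigma$ be an area form of area $|e|$. Choose a unitary connection whose angular form $\alpha$, normalized to have period one on the circle fibers, satisfies $d\alpha=\pi^*\omega_\Sigma$. The \textbf{disk prequantization bundle} with fiber area $a$ is
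\[
D_aE_g:=\{\rho^2\le a\},\qquad \Omega:=\pi^*\omega_\Sigma+d(\rho^2\alpha).
\]
Its volume is $|e|(a+a^2/2)$ for every $g$. The bundles of \cite{C1} are those with $a=1$.

We prove the following theorems.

\begin{thm}\label{thm1}
Fix $e<0$ and $a>0$. Let $X$ be a four-dimensional domain whose components are simply connected. The following are equivalent:
\begin{enumerate}
\item $X$ embeds into $D_aE_g$ for some $g\ge1$;
\item $X$ embeds into $D_aE_g$ for all sufficiently large $g$;
\item $X$ embeds into $Z(a)$, and $\vol(X)<|e|(a+a^2/2)$.
\end{enumerate}
\end{thm}

For a star-shaped domain $X\subset\R^4$, let $\sys(X)$ be the least action of a closed characteristic on $\partial X$. If $X$ is convex, then $\sys(X)$ equals both the first ECH capacity $c_1(X)$ and the cylindrical capacity $\inf\{a\mid X\text{ embeds into }Z(a)\}$. This is due to Edtmair \cite{E1} and to A. Abbondandolo, Edtmair and J. Kang \cite{AEK}. So Theorem \ref{thm1} has the following numerical form, which requires no symmetry.

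\begin{cor}\label{cor1}
Let $X_1,\dots,X_k\subset\R^4$ be convex domains with smooth boundary. Their disjoint union embeds into $D_aE_g$ for all large $g$ if and only if
\[
\max_i c_1(X_i)<a\quad\text{and}\quad\sum_i\vol(X_i)<|e|(a+a^2/2).
\]
\end{cor}

The same phenomenon occurs in every dimension. Apart from volume, a surface of large genus offers as much room as the whole plane.

\begin{thm}\label{thm2}
Let $F$ be a connected Liouville domain of dimension $2n-2$, and let $X$ be a $2n$-dimensional domain which embeds into $\R^2\times F$. If $A\vol(F)>\vol(X)$, then $X$ embeds into $\Sigma_g(A)\times F$ for all sufficiently large $g$.
\end{thm}

Both hypotheses are necessary when the components of $X$ are simply connected, as one sees by lifting to the universal cover of $\Sigma_g$. If the fiber has a large factor, then two handles are enough.

\begin{thm}\label{thm3}
Let $F'$ be a connected Liouville domain or a point, and let $l\ge1$. Let $X$ be a domain which embeds into $F'\times\R^{2l+2}$ and has the same dimension, and let $V>\vol(X)$. Then there is $b_0$ such that $X$ embeds into
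\[
\Sigma_g(A)\times F'\times[0,b]^{2l}
\]
whenever $g\ge2$, $b\ge b_0$, and this product has volume at least $V$.
\end{thm}

The closest earlier result is due to L. Guth and L. Polterovich \cite{Gu}: arbitrarily large balls embed into the product of a small torus, even a punctured one, with a large disk. With $F'$ a point, Theorem \ref{thm3} says that a second handle makes this possible for every domain in $\R^{2n}$, with arbitrarily small loss of volume. It has the following consequence for closed targets.

\begin{cor}\label{cor2}
Every closed connected symplectic four-manifold has a blow-up $(N,\omega)$ with the following property. For every domain $X\subset\R^4$ and every $V>\vol(X)$, there is a symplectic form on $N$ of volume $V$, deformation equivalent to $\omega$, for which $X$ embeds into $N$. No blow-up is needed if the manifold contains a connected symplectic surface of genus at least two and self-intersection zero.
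\end{cor}

Our last theorem explains the role of the genus in dimension four. Let $\calt_k$ denote Hutchings's elementary alternative to the ECH capacities \cite{H3}.

\begin{thm}\label{thm4}
Let $g\ge1$, and let $M$ be either $D_aE_g$ or $\Sigma_g(A)\times D(a)$. If a four-dimensional domain $X$ with simply connected components embeds into $M$, then
\begin{equation}\label{eq:ech}
\calt_k(X)\le2\sqrt{k\vol(M)}+(g-1)a\qquad\text{for all }k\ge1.
\end{equation}
Consequently:
\begin{enumerate}
\item For every $\varepsilon>0$ there is a star-shaped domain $X\subset\R^4$ such that $\vol(X)<\varepsilon Aa$ whenever $X$ embeds into $\Sigma_1(A)\times D(a)$. So Theorem \ref{thm3} fails for $g=1$.
\item For every such $M$ there is a disjoint union of star-shaped domains which embeds into $Z(a)$, has volume less than $\vol(M)$, and does not embed into $M$. So the genus in Theorems \ref{thm1} and \ref{thm2} has to depend on $X$.
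\end{enumerate}
\end{thm}

\begin{remark}
We do not find the least genus that works for a given $X$. Our upper bound is a commutator length and is not explicit, while (\ref{eq:ech}) gives a lower bound. We also do not know whether Theorem \ref{thm3} holds with $g=1$ in dimension six or more.
\end{remark}

\paragraph{Idea of the proof}
We first place $X$ in a bundle with fiber $F$ over a very large disk, and then remove the unused volume. To do so, we push the boundary of the bundle inward along long thin fingers which avoid $X$ and exhaust almost all of its complement. The new boundary is a mapping torus, and its return map is a Hamiltonian diffeomorphism of $F$. By a theorem of A. Banyaga \cite{Ba}, this map is a product of $g$ commutators once its Calabi invariant is adjusted to be zero. So the new boundary bounds an almost flat bundle of very small volume over a surface of genus $g$. Gluing in this bundle produces a symplectic manifold which contains $X$ and has hardly more volume than $X$. Finally, we rescale the fibers and use Moser's argument to show that this manifold is the standard one.

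Several ingredients have precedents. The fingers are a relative version of the thin embeddings of F. Schlenk \cite{Sch} and the snake embeddings of Guth \cite{Gu}. Gluing regions along graphs of Hamiltonians goes back to F. Lalonde and McDuff \cite{LM}. The relation between commutators and the curvature of Hamiltonian bundles over surfaces was developed by M. Entov \cite{En}. Banyaga's theorem was brought into packing problems by Edtmair \cite{E2}. The rescaling takes the place of four-dimensional inflation \cite{M1}. The reduction to two commutators is the displacement trick of D. Burago, S. Ivanov and Polterovich \cite{BIP}. To our knowledge, bundles over surfaces of positive genus also play a role in the recent solution of the ball packing problem in higher dimensions \cite{OA}.

Theorem \ref{thm4} combines a covering argument with the known way of bounding capacities by Seiberg--Witten invariants; see \cite{CW,H3}, and \cite{Be} for a study of closed four-manifolds. Its second consequence is of the same kind as the failure of asymptotic packing reported in the introduction of \cite{CMM}.

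\section{Preliminaries}

This section fixes notation and states the results that we quote. We write $S^1=\R/\Z$ and $[f,h]=fhf^{-1}h^{-1}$.

\paragraph{Hamiltonian diffeomorphisms}
Let $(W,\sigma)$ be a connected exact symplectic manifold without boundary. A \textbf{Hamiltonian} is a compactly supported smooth function $G$ on $S^1\times W$. Its vector field is defined by $\iota_{X_G}\sigma=-dG_t$, its flow is $\varphi_G^t$, and $\varphi_G:=\varphi_G^1$. The maps $\varphi_G$ form the group $\Ham(W)$. We write $\int G$ for the integral of $G$ with respect to $dt$ and the symplectic volume. For a manifold with boundary, all of these notions refer to its interior.

\begin{theorem}[Banyaga \cite{Ba}]\label{banyaga}
The Calabi invariant $\varphi_G\mapsto\int G$ is a well-defined homomorphism $\Ham(W)\to\R$. Every element of its kernel is a finite product of commutators of elements of $\Ham(W)$.
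\end{theorem}

\paragraph{Standard bundles}
A \textbf{Liouville domain} is a compact symplectic manifold $(F,\sigma=d\lambda)$ whose Liouville vector field points outward along the boundary. The backward flow of this field gives embeddings $S_c:F\to F$ for $0<c\le1$, with $S_1=\mathrm{id}$ and $S_c^*\sigma=c\sigma$.

A \textbf{standard bundle} over a closed oriented surface $\Sigma$ is a bundle $\pi:M\to\Sigma$ with fiber $F$, together with a closed 2-form $\Omega_0$, of one of two types:
\begin{itemize}
\item $M=\Sigma\times F$ and $\Omega_0=\sigma$, where $F$ is a connected Liouville domain;
\item $M=\{\rho^2\le a\}$ in a Hermitian line bundle of degree $e<0$, $F=D(a)$ and $\Omega_0=d(\rho^2\alpha)$. Here $\alpha$ comes from any unitary connection with $d\alpha=\pi^*\kappa$ and $\kappa\ge0$.
\end{itemize}
In both cases $\Omega_0+\pi^*\tau$ is symplectic for every positive area form $\tau$. The maps $S_c$ act on the fibers of $M$ (by multiplication by $\sqrt c$ in the second case), and $S_c^*\Omega_0=c\,\Omega_0$.

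We will use the following observation.
\begin{itemize}
\item[$(*)$] If a 1-form vanishes on the fibers, then its dual vector field with respect to $\Omega_0+\pi^*\tau$ is tangent to $\partial M$.
\end{itemize}
Indeed, this field is symplectically orthogonal to the fibers. In the first case it is therefore tangent to the factor $\Sigma$. In the second case it is orthogonal to the generator of the circle action, so it preserves the moment map $\rho^2$.

Interpolate linearly between two choices of $(\tau,\alpha)$ with the same area $A=\int_\Sigma\tau$. The derivative of the symplectic form has a primitive which vanishes on the fibers. By $(*)$ and Moser's argument, the two symplectic manifolds are isomorphic. We denote them by $M(A)$. Then
\[
\vol M(A)=A\vol(F)+v_0,
\]
where $v_0=0$ in the first case and $v_0=|e|a^2/2$ in the second. In the second case, $M(|e|)=D_aE_g$.

\paragraph{Hamiltonian connections}
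Let $P$ be an oriented surface and let $\dim F=2n-2$. A \textbf{connection} is a 1-form $\Theta$ on $P\times F$ which vanishes on the fibers and is zero near $P\times\partial F$. Its \textbf{curvature} $\Curv(\Theta)$ is the 2-form on $P$, with values in functions on $F$, defined by
\[
(\sigma-d\Theta)^n=-n\Curv(\Theta)\wedge\sigma^{n-1}.
\]
For a 2-form $\tau$ on $P$ we have $(\tau+\sigma-d\Theta)^n=n(\tau-\Curv(\Theta))\wedge\sigma^{n-1}$. Hence $\tau+\sigma-d\Theta$ is symplectic if $\tau>\Curv(\Theta)$ everywhere. We call $\Theta$ \textbf{flat} if its curvature is zero. In coordinates $(s,t)$ on $P$,
\begin{equation}\label{eq:curv}
\Curv\big(L(s,t,x)\,dt\big)=\partial_sL\,ds\wedge dt.
\end{equation}

\paragraph{Elementary ECH capacities}
The remaining facts are needed only for Theorem \ref{thm4}. The capacities $\calt_k$ of \cite{H3} are defined for all symplectic four-manifolds and are monotone under embeddings. They satisfy
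\[
\calt_{k_1+\dots+k_N}(X_1\sqcup\dots\sqcup X_N)\ge\sum_i\calt_{k_i}(X_i),
\]
and $\calt_1(X)\ge\sys(X)$ for a star-shaped domain. For a closed manifold, $\calt_k$ is the supremum, over compatible $J$ and over $k$ points, of the least area of a possibly disconnected $J$-holomorphic curve through the points.

Consider a symplectic $S^2$-bundle over a surface of genus $h$, with fiber class $f$. Let $B$ be a class with $B\cdot f\ge0$ and $B^2+c_1(B)\ge2k>0$. By the wall crossing formula \cite{LL1}, its Seiberg--Witten invariant in the symplectic chamber is $\pm(B\cdot f+1)^h\ne0$. By Taubes's theorem \cite{T,LL2} and Gromov compactness, $B$ is represented by a $J$-holomorphic curve through any $k$ points, for every compatible $J$. Therefore
\begin{equation}\label{eq:sw}
\calt_k\le\omega(B).
\end{equation}

Finally, Abbondandolo, B. Bramham, U. Hryniewicz and P. Salom\~ao \cite{ABHS} proved that $\sys(X)^2/\vol(X)$ is unbounded on star-shaped domains in $\R^4$.

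\section{Construction of the embeddings}

In this section we prove Theorems \ref{thm1} and \ref{thm2}. We use the following setting.

Write $\Sigma_g=D\cup P$, where $D$ is a closed disk and $P$ has genus $g$ and one boundary circle. Choose oriented coordinates $(s,t)\in\R\times S^1$ near this circle, with $s\le0$ on $D$. We assume that they extend over an annulus $\mathcal A=[-d,0]\times S^1\subset D$. Let $M\to\Sigma_g$ be a standard bundle which is a product over $\mathcal A\cup P$, with $\Omega_0=\sigma$ there. Let $\tau_D$ be an area form on $D$ of area $A_D$ which equals $ds\wedge dt$ on $\mathcal A$. Put
\[
M_D:=\pi^{-1}(D),\qquad\Omega_D:=\Omega_0+\pi^*\tau_D.
\]
We call $M_D\cap\partial M$ the \textbf{vertical boundary} of $M_D$.

Let $X\subset\Int M_D$ be a domain of full dimension. Since each component of $X$ has connected boundary, $\Int M_D\setminus X$ is connected.

\subsection{Channels}\label{sec:channels}

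The Liouville structure of $F$ plays no role in this subsection. Give $(-\infty,0]\times S^1\times F$ the form $ds\wedge dt+\sigma$. For a function $H:S^1\times F\to[0,\infty)$, let
\[
T_H:=\{(s,t,x)\mid-H(t,x)\le s\le0\}.
\]
The volume of $T_H$ is $\int H$.

\begin{definition}
A \textbf{channel} with \textbf{boundary depth} $m\in[0,d)$ is a pair $(H,\Phi)$ such that:
\begin{itemize}
\item $H:S^1\times F\to[0,\infty)$ is smooth and equals $m$ near $S^1\times\partial F$;
\item $\Phi$ is a symplectic embedding of a neighborhood of $T_H$ into $M_D\setminus X$;
\item $\Phi$ agrees with the inclusion of $\mathcal A\times F$ near the points of $T_H$ where $s=0$ or $x\in\partial F$.
\end{itemize}
\end{definition}

The function $H$ may be much larger than $A_D$, since $\Phi$ is not required to respect the fibration.

Given a channel, choose $\mu>0$ so small that $m+\mu<d$, that $\Phi$ is defined on $T_{H+\mu}$, and that $\Phi$ is the inclusion on the part of $T_{H+\mu}$ over a neighborhood of $\partial F$. Choose a smooth function $k(s,c)$, for $s\le0$ and $0\le c\le\max H$, such that
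\begin{equation}\label{eq:k}
k=-c\ \text{ near }s=0,\qquad k=0\ \text{ for }s\le-c-\mu/2,\qquad\partial_sk>-1.
\end{equation}
This is possible because $k$ has to drop by $c$ over an interval of length $c+\mu/2$.

Transport the map $(s,t,x)\mapsto(s+k(s,H(t,x)),t,x)$ by $\Phi$, and extend it by the identity. The result is a diffeomorphism from $\Int M_D\setminus X$ onto
\[
U:=\Int M_D\setminus\big(X\cup\Phi(T_H)\big).
\]
In particular, $U$ is connected.

\begin{lemma}\label{lem:channel}
For every $v<\vol(M_D)-\vol(X)$ there is a channel with boundary depth $0$ and $\int H>v$.
\end{lemma}

\begin{proof}
Consider channels with boundary depth $0$. The first one is $H=0$, with $\Phi$ the inclusion. We show that any such channel can be enlarged so that $\int H$ increases by at least $\theta_n\vol(U)$, where $\theta_n>0$ depends only on $n$. Since $\vol(U)=\vol(M_D)-\vol(X)-\int H$, the lemma follows by iteration.

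Let $O\subset S^1\times\Int F$ be a nonempty open set on which $H=0$. We use coordinates $(q,p)\in\R^n\times\R^n$ with the form $dq\wedge dp$, and write $q=(q_1,q')$ and $p=(p_1,p')$.

\emph{Step 1: cells and corridors.}
By the Vitali covering theorem, there are finitely many disjoint closed cells in $U$ of total volume at least $\frac12\vol(U)$, each of which has the form
\[
Q=[-r,r]^n\times\{|p|\le r\}
\]
in some Darboux chart. Their complement in $U$ is connected. For each cell choose a point $(t_0,x_0)\in O$, and an arc from $(0,t_0,x_0)$ to the point $q=(-r,0)$, $p=0$ of the cell. The interior of the arc should lie in $U$ and miss all the cells. The arc should start along the $s$-line and arrive along the $q_1$-axis. Since $2n\ge4$, we can take the arcs embedded and pairwise disjoint.

Identify the arc with the segment $-2r\le q_1\le-r$ of the $q_1$-axis. Near its initial point use the Darboux chart
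\begin{equation}\label{eq:chart}
s=-(q_1+2r),\qquad t=t_0-p_1,\qquad x=\phi(q',p'),
\end{equation}
where $\phi$ is a Darboux chart of $F$ centered at $x_0$. This chart and the chart of the cell extend to a single Darboux chart along the arc. To see this, recall that the stabilizer of a nonzero vector in $\mathrm{Sp}(2n,\R)$ is connected. So the coordinate frames at the two ends can be joined through symplectic frames whose first vector is the velocity of the arc. Take a smooth chart with these frames along the arc which agrees with the given charts near the ends. Then correct it by Moser's argument. The primitive obtained from the radial homotopy in the normal directions vanishes along the arc and near its ends, so the given charts are not changed.

We obtain $\delta>0$ and, for each cell, a symplectic embedding $\psi$ of
\[
Q\cup\{-2r\le q_1\le-r,\ |q'|\le\delta,\ |p|\le\delta\}.
\]
It is given by (\ref{eq:chart}) near $q_1=-2r$. It maps the face $q_1=-2r$ into $\{0\}\times O$, and everything else into $U$. The images for different cells are disjoint.

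\emph{Step 2: a long tube in $\R^n$.}
Fix a cell and a number $\Lambda\ge\max\{1,r/\delta\}$. For small $\eta>0$ we construct an embedding
\[
f:[0,L]\times\{|y'|\le\eta\}\to\R^n,\qquad y=(y_1,y')\in\R\times\R^{n-1}.
\]
Choose a smooth function $h$, independent of $\eta$, with $h(0)=-2r$ and $h'\ge1$. We require that $h'=\Lambda$ where $h\le-r$, and that $h'=1$ where $h\ge-3r/4$. Until $h$ reaches $-r/2$, set
\[
f(y)=\big(h(y_1),\,h'(y_1)y'\big).
\]
On this part, $Df=h'(y_1)\,\mathrm{Id}+O(\eta)$.

Next take a smooth unit speed curve $\Gamma$ which starts at $(-r/2,0)$ along the first axis and runs through all the segments
\[
[-r/4,r/4]\times\{z\},\qquad z\in10\eta\,\Z^{n-1}\cap[0,r/4]^{n-1},
\]
in alternating directions. We order the points $z$ so that the first is $0$ and consecutive ones are neighbors in the grid. Consecutive segments are joined by slightly smoothed half circles of radius $5\eta$. Then $\Gamma$ has curvature at most $1/(2\eta)$ and length at least $\frac r2\left(\frac r{40\eta}\right)^{n-1}$, and its normal $\eta$-tube is embedded. Continue $f$ as the parametrization of this tube by a parallel normal frame. On this part the singular values of $Df$ are at least $1/2$.

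For small $\eta$, the map $f$ is an embedding with the following properties. Where its first coordinate is at most $-r$, we have $Df=\Lambda\,\mathrm{Id}$, and the other coordinates have norm at most $\Lambda\eta\le\delta$. Elsewhere it takes values in $[-r,r]^n$ and $\|Df^{-1}\|\le2$.

\emph{Step 3: fingers.}
The cotangent lift $(y,w)\mapsto(f(y),Df(y)^{-T}w)$ is a symplectic embedding. By Step 2, it maps
\[
B=[0,L]\times\{|y'|\le\eta\}\times\{|w|\le r/2\}
\]
into the domain of $\psi$. The bound on the length of $\Gamma$ gives $\vol(B)\ge4\theta_n\vol(Q)$ for a constant $\theta_n>0$ depending only on $n$.

The symplectic change of variables
\[
s=-\Lambda y_1,\qquad t=t_0-w_1/\Lambda,\qquad x=\phi(\Lambda y',w'/\Lambda)
\]
identifies $B$ with $[-\Lambda L,0]\times C$ for a closed cell $C\subset O$. Composing the cotangent lift with $\psi$, we get a symplectic embedding of $[-\Lambda L,0]\times C$. We call it a finger. It maps the part $s<0$ into $U$, and by (\ref{eq:chart}) it is the inclusion near $s=0$.

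For each cell, add to $H$ a smooth function supported in $\Int C$, with values in $[0,\Lambda L)$ and with integral at least $\frac12\vol(B)$. Call the sum $H'$. The map $\Phi$ and the fingers agree near $\{0\}\times C$. Together they define a local symplectomorphism near the compact set $T_{H'}$. It is injective on $T_{H'}$, and hence on a neighborhood of it. This is a channel with boundary depth $0$, and $\int H'-\int H\ge\theta_n\vol(U)$.
\end{proof}

The boundary depth can be increased afterwards.

\begin{lemma}\label{lem:depth}
Let $(H_1,\Phi_1)$ be a channel with boundary depth $0$. There is a smooth function $\xi:F\to[0,1]$, compactly supported in $\Int F$, such that for every $m\in[0,d)$ the function $H_1+m(1-\xi)$ belongs to a channel with boundary depth $m$. If $M_D=D\times F$, the same $\xi$ works after $d$ or $F$ is enlarged, with $H_1$ and $\xi$ extended by zero.
\end{lemma}

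\begin{proof}
Let $Y$ be the union of $X$ and the closure of $\Phi_1(T_{H_1}\cap\{s<0\})$. It is compact, misses the vertical boundary, and contains $\{0\}\times\supp H_1$. Take $\xi=1$ near the projection of $Y\cap(\mathcal A\times F)$ to $F$. In the product case, take $\xi=1$ near the projection of all of $Y$. Use the inclusion over $\supp(1-\xi)$, and $\Phi_1$ elsewhere.
\end{proof}

\subsection{Connections over the handles}

The next lemma is a form of the known relation between commutators and curvature \cite{En}. We give a proof because we need a one-sided bound and a prescribed boundary value.

\begin{lemma}\label{lem:conn}
Let $G_*\le G$ be Hamiltonians on $F$. Suppose that
\begin{equation}\label{eq:factor}
\varphi_{G_*}=[a_1,b_1]\cdots[a_g,b_g]\,\varphi_R,
\end{equation}
where $a_i,b_i\in\Ham(F)$, and $R$ is a time-independent Hamiltonian with $R\ge-r$ for some $r\ge0$. Then for every $A_P>r$ there are a connection $\Theta$ on $P\times F$ and an area form $\tau_P$ of area $A_P$ such that $\tau_P>\Curv(\Theta)$. Near $\partial P$ they satisfy $\Theta=G\,dt$ and $\tau_P=ds\wedge dt$.
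\end{lemma}

\begin{proof}
We write $P$ as the union of three consecutive annuli, starting from $\partial P$, and a smaller copy $P'$ of $P$. We define $\Theta$ on these pieces in the reverse order.

Present $P'$ as a disk with $2g$ bands attached in $g$ interlocking pairs. Set $\Theta=0$ on the disk. On a band with lengthwise coordinate $v\in[0,1]$, set $\Theta=B(v,x)\,dv$, where $B$ is a Hamiltonian which vanishes for $v$ near $0$ and $1$. This connection is flat by (\ref{eq:curv}). In a suitable collar of $\partial P'$ it equals $G'(t,x)\,dt$, with $G'=0$ for $0\le t\le1/2$. The boundary runs over the two bands of each pair, and then over both of them backwards. So we can choose the Hamiltonians on the bands to get
\[
\varphi_{G'}=[a_1,b_1]\cdots[a_g,b_g].
\]

By (\ref{eq:factor}), the path $\varphi^t_{G_*}$ is homotopic with fixed endpoints to a concatenation of three paths. These are a loop $\ell_t$ in $\Ham(F)$, the flow of $R$, and the flow of $G'$. If $\ell_t$ is generated by $L_t$, then $S_c\ell_tS_c^{-1}$, extended by the identity, is a homotopic loop generated by $cL_t\circ S_c^{-1}$. So we can assume that $L$ is as $C^0$-small as we like. Let $R'$ be a Hamiltonian supported in $0<t<1/2$ which runs through $\ell$ and then through the flow of $R$. Then
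\begin{equation}\label{eq:cost}
\int_0^1\max_F(-R'_t)\,dt<A_P.
\end{equation}
On the third annulus set $\Theta=(G'+\chi(s)R')\,dt$, where $\chi$ decreases from $1$ to $0$ and is constant near the ends. By (\ref{eq:curv}), the curvature there is at most $|\chi'(s)|\max_F(-R'_t)\,ds\wedge dt$.

Put $G_1=G'+R'$. Then $f_t=\varphi^t_{G_*}\circ(\varphi^t_{G_1})^{-1}$ is a smooth contractible loop in $\Ham(F)$. Choose a smooth family $f_{s,t}\in\Ham(F)$ over the second annulus, with supports in a fixed compact subset of $\Int F$. It should equal the identity near the end with smaller $s$, and $f_t$ near the other end. Pull back $\sigma-d(G_*\,dt)$ by $(s,t,x)\mapsto(s,t,f_{s,t}(x))$.

The vector fields generated by $\partial_sf$ and $\partial_tf$ are Hamiltonian. So the pullback agrees with $\sigma-d\Theta$, for some connection $\Theta$, up to a multiple of $ds\wedge dt$. This multiple is closed, and hence constant along $F$. It vanishes near $\partial F$, so it is zero. The connection $\Theta$ is flat, because the $n$-th power of the form that we pulled back is zero. Near the first end, $\Theta=G_*\,dt$. Near the other end, the parallel transport in the $t$ direction is $f_t^{-1}\varphi^t_{G_*}=\varphi^t_{G_1}$, so $\Theta=G_1\,dt$.

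On the first annulus, interpolate monotonically from $G\,dt$ to $G_*\,dt$ as $s$ increases. Since $G_*\le G$, the curvature there is nonpositive.

By (\ref{eq:cost}), $\Curv(\Theta)$ is bounded above by a continuous nonnegative 2-form on $P$ which vanishes near $\partial P$ and has integral less than $A_P$. Take for $\tau_P$ a strictly larger smooth form of area $A_P$ which equals $ds\wedge dt$ on a thin collar.
\end{proof}

\subsection{Removing the volume of a channel}

We first give a criterion for a deformed symplectic form to be standard.

\begin{lemma}\label{lem:moser}
Let $\omega_u=\Omega_0+\pi^*\tau_u+d\beta_u$, $0\le u\le1$, be a smooth family of symplectic forms on a standard bundle $M$. Suppose that $\tau_u$ are area forms with areas $A_u\ge A_1$, that $\beta_u$ vanishes on a fixed neighborhood of $\partial M$, and that $\beta_0=0$. Then $(M,\omega_1)$ is symplectomorphic to $M(A_1)$.
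\end{lemma}

\begin{proof}
Put $c_u=A_1/A_u\le1$. Let $\beta'_u=c_u(S_{c_u})_*\beta_u$, extended by zero outside the image of $S_{c_u}$. Define
\[
\omega'_u=\Omega_0+\pi^*(c_u\tau_u)+d\beta'_u.
\]
We have $S_{c_u}^*\omega'_u=c_u\omega_u$, so $\omega'_u$ is symplectic on the image of $S_{c_u}$. Outside this image it equals $\Omega_0+\pi^*(c_u\tau_u)$, which is symplectic as well.

The forms $c_u\tau_u$ all have area $A_1$. So $\partial_u(c_u\tau_u)=d\gamma_u$ for a smooth family of 1-forms $\gamma_u$, and
\[
\partial_u\omega'_u=d(\pi^*\gamma_u+\partial_u\beta'_u).
\]
Since $\beta'_u$ vanishes near $\partial M$, the Moser vector field is tangent to $\partial M$ by $(*)$. Its flow identifies $\omega'_1=\omega_1$ with $\omega'_0=\Omega_0+\pi^*(c_0\tau_0)$.
\end{proof}

All of our embeddings come from the following proposition.

\begin{prop}\label{prop:main}
Let $(H,\Phi)$ be a channel with boundary depth $m$. Suppose that some Hamiltonian $G_*\le H-m$ has a factorization (\ref{eq:factor}) with $R\ge-r$. Then $X$ embeds into $M(A)$ for every $A>A_D-m+r$.
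\end{prop}

\begin{proof}
Put $G=H-m$ and $A_P=A-(A_D-m)$. Take $\Theta$ and $\tau_P$ from Lemma \ref{lem:conn}, and take $\mu$ and $k$ as in (\ref{eq:k}). Define 1-forms on $M_D$ and on $D$ by
\[
\zeta=\Phi_*\big(k(s,H(t,x))\,dt\big),\qquad\bar\zeta=k(s,m)\,dt,
\]
both extended by zero. The form $\zeta$ vanishes near $X$ and equals $-H\,dt$ near $s=0$.

We claim that $\zeta=\pi^*\bar\zeta$ near the vertical boundary. Let $N$ be an open collar of $\partial F$ over which $H=m$ and $\Phi$ is the inclusion. The image of $T_{H+\mu}\cap\{x\notin N\}$ is compact and misses the vertical boundary. So near the vertical boundary only the part over $N$ contributes to $\zeta$. This proves the claim.

For $0\le u\le1$ define
\[
\omega_u=
\begin{cases}
\Omega_D+u\,d\zeta&\text{on }M_D,\\
\tau_P+(1-u)\nu+\sigma-u\,d\Theta&\text{on }P\times F.
\end{cases}
\]
Here $\nu\ge0$ is a 2-form on $P$ which vanishes near $\partial P$ and is chosen below. Near $s=0$ both expressions equal $ds\wedge dt+\sigma-u\,d(G\,dt)$. So $\omega_u$ is a smooth closed form on $M$.

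The form $\omega_u$ is symplectic on $M_D$. On the image of $\Phi$ this follows from (\ref{eq:curv}) and $1+u\,\partial_sk>0$, and elsewhere $\omega_u=\Omega_D$. On $P$, the difference $\Curv(u\Theta)-\Curv(\Theta)$ is $O(1-u)$ uniformly, and it vanishes on a fixed collar of $\partial P$. We choose $\nu$ so large outside a smaller collar that this difference is at most $(1-u)\nu$. Then $\tau_P+(1-u)\nu>\Curv(u\Theta)$, so $\omega_u$ is symplectic on $P\times F$.

Now $\omega_u=\Omega_0+\pi^*\tau_u+d\beta_u$, where
\[
\tau_u=
\begin{cases}
\tau_D+u\,d\bar\zeta&\text{on }D,\\
\tau_P+(1-u)\nu&\text{on }P,
\end{cases}
\qquad
\beta_u=
\begin{cases}
u(\zeta-\pi^*\bar\zeta)&\text{on }M_D,\\
-u\Theta&\text{on }P\times F.
\end{cases}
\]
Both expressions for $\beta_u$ equal $-uG\,dt$ near $s=0$. By the claim, $\beta_u$ vanishes near $\partial M$. By (\ref{eq:k}), $\tau_u$ is an area form. Its area is
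\[
A_u=A_D-um+A_P+(1-u)\int_P\nu\ \ge\ A_1=A.
\]
Lemma \ref{lem:moser} identifies $(M,\omega_1)$ with $M(A)$. Since $\omega_1=\Omega_D$ near $X$, this gives the embedding.
\end{proof}

\subsection{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
We treat both types of standard bundle at once. Suppose that $X$ embeds into $\R^2\times F$ and that $\vol(X)<A\vol(F)+v_0$. We show that $X$ embeds into $M(A)$ when the genus is large.

Choose $0<A'<A$ with $\vol(X)<A'\vol(F)+v_0$. Let $D$ be the union of a central disk of area $A'/2$ and an annulus $\mathcal A$ of area $d=m+A'/2$. Thus $A_D-m=A'$. The projection of $X$ to $\R^2$ lies in a disk, so $X$ embeds into $\mathcal A\times F$ when $m$ is large. Fix such an $m$. For the second type of bundle, take a connection with $\kappa$ supported in the central disk and trivial outside it. None of these choices depends on $g$.

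We have $\vol(M_D)-\vol(X)>m\vol(F)$. By Lemma \ref{lem:channel}, there is a channel with boundary depth $0$ and $\int H_1>m\vol(F)$. Lemma \ref{lem:depth} gives a channel with boundary depth $m$ and $H=H_1+m(1-\xi)$. Then
\[
\int(H-m)=\int(H_1-m\xi)>0.
\]
So there is a Hamiltonian $G_*\le H-m$ with $\int G_*=0$. By Theorem \ref{banyaga}, $\varphi_{G_*}$ is a product of $g_0$ commutators for some $g_0$. Adding trivial commutators, we get (\ref{eq:factor}) with $R=0$ for every $g\ge g_0$. Proposition \ref{prop:main}, with $r=0$, embeds $X$ into $M(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The preceding proof, with $A=|e|$, shows that (3) implies (2). Clearly (2) implies (1).

Assume (1). The volume inequality is immediate. The universal cover of $(\Sigma_g,\omega_\Sigma)$ is a plane of infinite area, so it is symplectomorphic to $(\mathbb C,d\lambda_0)$ by \cite{GS}. Here $\lambda_0=\frac12(x\,dy-y\,dx)$. The pullback of $E_g$ has a unitary trivialization in which $\alpha=\frac{d\theta}{2\pi}+\lambda_0$. Let $z$ be the coordinate on the base, and let $w$ be the fiber coordinate with $\rho^2=\pi|w|^2$. Then the lift of $\Omega$ is
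\[
d\big((1+\pi|w|^2)\lambda_0(z)+\lambda_0(w)\big).
\]
Hence $(z,w)\mapsto(\sqrt{1+\pi|w|^2}\,z,w)$ is a symplectomorphism from the universal cover of $D_aE_g$ onto $Z(a)$. The components of $X$ are simply connected, so they lift to this cover, and their lifts are disjoint. This proves (3).
\end{proof}

\section{Proof of Theorem \ref{thm3} and Theorem \ref{thm4}}

\subsection{Genus two}

We use the following identity, which is the displacement trick of \cite{BIP}.

\begin{lemma}\label{lem:bip}
Let $u_0,\dots,u_J\in\Ham(F)$ be supported in a compact set $C$. Let $T\in\Ham(F)$ be such that $C,T(C),\dots,T^J(C)$ are pairwise disjoint. Then there is $f\in\Ham(F)$ with
\[
u_0u_1\cdots u_J=\Big(\prod_{i=0}^JT^iu_iT^{-i}\Big)[f,T].
\]
\end{lemma}

\begin{proof}
Put $w_i=u_{i+1}\cdots u_J$, so that $w_J=\mathrm{id}$, and let $f=\prod_{i=0}^{J-1}T^iw_iT^{-i}$. Maps with disjoint supports commute. Therefore
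\[
[T,f]=w_0^{-1}\prod_{i=1}^JT^iw_{i-1}w_i^{-1}T^{-i}=w_0^{-1}\prod_{i=1}^JT^iu_iT^{-i}.
\]
Multiply on the left by $u_0w_0=u_0u_1\cdots u_J$ and on the right by $[f,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $V'$ with $\vol(X)<V'<V$. We regard $X$ as a subset of $\Int D\times W$. Here $D\subset\R^2$ is a round disk of area $A_D$, and $W=\Int F'\times Q$ for an open cube $Q\subset\R^{2l}$. In polar coordinates, the area $d$ of the annulus $\mathcal A$ can be taken as close to $A_D$ as we like.

\emph{Step 1: choices which do not depend on $b$.}
Let $F_0\subset W$ be a compact connected submanifold of codimension zero whose interior contains the projection of $X$. Apply Lemmas \ref{lem:channel} and \ref{lem:depth} to $D\times F_0$. We get $H_1$ and $\xi$ with $\int H_1>A_D\vol(F_0)-V'$. Put
\[
G_*=H_1-A_D\,\xi,\qquad\text{so that}\qquad\int G_*>-V'.
\]
Choose a time-independent Hamiltonian $R_0$ on $W$ with $\int R_0=\int G_*$ and $R_0\ge-V'/\vol(W)$. By Theorem \ref{banyaga},
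\[
\varphi_{G_*}=[a_1,b_1]\cdots[a_j,b_j]\,\varphi_{R_0}
\]
for some $a_i,b_i\in\Ham(W)$. Let $C\subset W$ be a compact set which contains $F_0$ and the supports of all the Hamiltonians involved.

\emph{Step 2: spreading out the factors.}
For large $b$, place in $(0,b)^{2l}$ the largest possible cubical array of closed translates of $Q$. Number them $Q_0,\dots,Q_J$, starting from a corner, so that consecutive cubes share a face. After a translation we can assume that $Q_0$ is the closure of $Q$. Let $C_i\subset F'\times Q_i$ be the translate of $C$.

For $i<J$, cut off a linear Hamiltonian to get a Hamiltonian diffeomorphism $T_i$ which translates $C_i$ onto $C_{i+1}$ and is supported in the interior of $F'\times(Q_i\cup Q_{i+1})$. Then $T=T_0T_1\cdots T_{J-1}$ maps $C_i$ onto $C_{i+1}$ for every $i<J$. By rounding corners and shrinking slightly, choose a Liouville domain $F\subset\Int F'\times(0,b)^{2l}$ whose interior contains all of these supports.

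Put $N=J+1-j$. Apply Lemma \ref{lem:bip} to the sequence which consists of the $j$ commutators $[a_i,b_i]$ followed by $N$ copies of $\varphi_{R_0/N}$. The conjugated pairs $(a_i,b_i)$ have disjoint supports, so the product of their commutators is a single commutator $[a_*,b_*]$. The product of the conjugated copies of $\varphi_{R_0/N}$ is $\varphi_R$, where
\[
R=\frac1N\sum_{i=j}^JR_0\circ T^{-i}\ \ge\ -r,\qquad r:=\frac{V'}{N\vol(W)}.
\]
Hence
\[
\varphi_{G_*}=[a_*,b_*]\,\varphi_R\,[f,T]=[a_*,b_*]\,\big(\varphi_R[f,T]\varphi_R^{-1}\big)\,\varphi_R.
\]
A conjugate of a commutator is a commutator. So this is a factorization (\ref{eq:factor}) for $g=2$, and therefore for every $g\ge2$.

\emph{Step 3: the area of the base.}
Let $V_b$ be the volume of $F'\times[0,b]^{2l}$. Since $j$ and $Q$ are fixed, $N\vol(W)/V_b\to1$ as $b\to\infty$. Thus $r<V/V_b$ for all large $b$. Given $A\ge V/V_b$, choose $0\le m<d<A_D$ with $A_D-m+r<A$. By Lemma \ref{lem:depth}, $H=H_1+m(1-\xi)$ belongs to a channel in $D\times F$, and $H-m=H_1-m\xi\ge G_*$. Proposition \ref{prop:main} embeds $X$ into $\Sigma_g(A)\times F$.
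\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Perturb the symplectic form to a rational one. Donaldson's theorem \cite{Do} gives a connected symplectic surface dual to a large multiple of its class. This surface has positive self-intersection, and it has genus at least two by the adjunction formula. Blowing up points on it, we obtain a surface $\Sigma\subset N$ of genus $g\ge2$ and self-intersection zero.

Any such surface has a neighborhood $\Sigma_g(A)\times D(\varepsilon)$. Increase the area form in the interior of the disk until its area is $a$. This deforms $\omega$ without changing it outside the neighborhood. Then multiply the form by the constant $c$ which makes the total volume $V$. The resulting manifold contains $\Sigma_g(cA)\times D(ca)$. As $a\to\infty$ we have $ca\to\infty$, and the volume of this product tends to $V$. An open disk is symplectomorphic to an open square of the same area. So the claim follows from Theorem \ref{thm3}, applied with $F'$ a point, $l=1$, and a volume strictly between $\vol(X)$ and $V$.
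\end{proof}

\subsection{Obstructions in fixed genus}

\begin{proof}[Proof of Theorem \ref{thm4}]
Put $V=\vol(M)$. Collapsing the boundary circles of the fibers gives a symplectic $S^2$-bundle over $\Sigma_g$ which contains $\Int M$. It has fiber area $a$ and volume $V$. Let $N$ be even, and pull this bundle back to a connected $N$-fold cover of $\Sigma_g$. The result $M_N$ has volume $NV$, and its base has genus $h=N(g-1)+1$. It contains $N$ disjoint copies of $X$, because the components of $X$ are simply connected.

Let $f$ be the fiber class. Since $N$ is even, the zero section has even self-intersection. Adding a multiple of $f$ to it gives a class $S$ with
\[
S^2=0,\qquad S\cdot f=1,\qquad c_1(S)=2-2h,\qquad\omega(S)=NV/a.
\]
Set
\[
i=\big\lfloor a\sqrt{k/V}\big\rfloor,\qquad j=\big\lfloor N\sqrt{kV}/a\big\rfloor,\qquad B=iS+(j+h)f.
\]
Then $(i+1)(j+1)>Nk$, and so
\[
\tfrac12\big(B^2+c_1(B)\big)=(i+1)(j+1)+h-1\ge Nk.
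\]
By (\ref{eq:sw}) and the other properties of $\calt_k$,
\[
N\calt_k(X)\le\calt_{Nk}(M_N)\le\omega(B)\le2N\sqrt{kV}+\big(N(g-1)+1\big)a.
\]
Dividing by $N$ and letting $N\to\infty$ gives (\ref{eq:ech}).

For $g=k=1$ and a star-shaped $X$, inequality (\ref{eq:ech}) gives $\sys(X)^2\le4V$. By \cite{ABHS} we can choose $X$ with $4\vol(X)<\varepsilon\sys(X)^2$. This proves the first consequence.

For the second, choose a star-shaped domain $X_0$ with $\sys(X_0)^2\ge18\vol(X_0)$. Let $X$ be the disjoint union of $k$ copies of $X_0$, each scaled to have volume $V/(2k)$. Then $\vol(X)=V/2$, and $X$ embeds into $Z(a)$ when $k$ is large. Each copy has systole at least $3\sqrt{V/k}$, so
\[
\calt_k(X)\ge3\sqrt{kV}.
\]
For large $k$ this violates (\ref{eq:ech}). Hence $X$ does not embed into $M$.
\end{proof}

\end{document}
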